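\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of the gradient decay of a generalized Oseen
evolution operator in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linearized viscous flow around a rigid body in 3D, whose translation
and rotation are given functions of time, is described by an evolution
operator $T(t,s)$ in a fixed exterior domain.
Hishida \cite{Hi20} established the large time $L^q$-$L^r$ estimates of
$\nabla T(t,s)$ and the $L^q$-$L^\infty$ estimate of $T(t,s)$.
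We give a short proof of his results, with the same hypotheses, exponents
and uniformity of constants.
One Duhamel formula converts a known rate of decay of the gradient into a
better one, and finitely many repetitions give the full rate.
No local energy decay is needed, nor any estimate of $\partial_tT(t,s)$ or
of the associated pressure.
About $T(t,s)$ we quote only the theory local in time, including the
energy equality.
\end{abstract}

\section{Introduction}
\label{intro}

Let $D\subset\mathbb R^3$ be an exterior domain of class $C^{1,1}$.
We are concerned with the decay, as $(t-s)\to\infty$, of the solution
$u(t)=T(t,s)f$ of
\begin{equation}
\begin{split}
&\partial_tu
=\Delta u+(\eta(t)+\omega(t)\times x)\cdot\nabla u-\omega(t)\times u-\nabla p,
\qquad \mbox{div $u$}=0, \\
&u|_{\partial D}=0, \qquad u\to 0\;\;\mbox{as $|x|\to\infty$}, \qquad
u(\cdot,s)=f,
\end{split}
\label{IVP}
\end{equation}
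in $D\times(s,\infty)$.
This is the linear part of the Navier-Stokes system as seen from a rigid
body which translates with velocity $\eta$ and rotates with angular velocity
$\omega$, see \cite{Ga02}.
Both velocities are bounded and uniformly H\"older continuous on
$[0,\infty)$. They need not be small.

Hansel and Rhandi \cite{HR14} constructed $T(t,s)$ and obtained
\begin{equation}
\|\nabla^jT(t,s)f\|_r\leq C(t-s)^{-(3/q-3/r)/2-j/2}\|f\|_q
\qquad (j=0,1)
\label{intro-est}
\end{equation}
for $1<q\leq r<\infty$ on bounded time intervals.
Hishida extended \eqref{intro-est} to all $t>s\geq 0$, first for $j=0$ in
\cite{Hi18}, and then for $j=1$, $r\leq 3$ and for $j=0$, $r=\infty$ in
\cite{Hi20}.
His theorem contains the three-dimensional results for constant $\eta$ and
$\omega$ in \cite{I}, \cite{MSol}, \cite{KS}, \cite{HiS} and \cite{Shi08}.
The restriction $r\leq 3$ is necessary when $\eta=\omega=0$, see \cite{MSol}.

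The aim of this paper is to simplify the proof of the theorem of
\cite{Hi20}.
That proof starts from \cite{Hi18} and treats two regions separately.
A first cut-off gives decay near the body (local energy decay).
A second one, applied to $T(t,s)f$ itself, gives decay far from the body.
The second cut-off creates terms containing the pressure and
$\partial_tT(t,s)f$.
Since $T(t,s)$ is not of parabolic type, these terms call for a regularity
theory in weighted spaces and in Sobolev spaces of negative order, which
occupies much of \cite{Hi20}.
Hishida \cite{Hi21} gave a shorter version for constant translation without
rotation.
For time-dependent motions the two-region scheme is still the one in use,
as in the recent weighted theory of Asami \cite{A}.

We dispense with the second cut-off and with the division into regions.
Comparison with the flow $U(t,s)f$ in the whole space gives
\begin{equation}
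T(t,s)f=U(t,s)f-z(t)+T(t,s)z(s)+\int_s^tT(t,\tau)F(\tau)\,d\tau,
\label{formula}
\end{equation}
where $z$ and $F$ are explicit, are supported in a fixed ball, and decay like
$(t-s)^{-3/2q}\|f\|_q$.
We take the $L^q$-norm of the gradient of \eqref{formula} \emph{over the
whole of $D$}.
The operator $\nabla T$ then occurs on both sides.
On the right, however, it acts only on fields of bounded support.
These lie in $L^p$ for $p$ close to $1$, so they gain decay during the first
half of the time interval.
Thus a rate assumed for $\nabla T$ on the right yields a better rate on the
left, until the rate $\min\{1/2,\,3/2q\}$ of the two explicit terms is
reached.
In the critical case $q=3$ two rounds suffice: $0\to 1/4\to 1/2$.

Several ingredients are borrowed.
A formula of the type \eqref{formula} is used in \cite[Section 4]{Hi18} and
\cite[Proposition 6.2]{Hi20}, and such cut-offs go back at least to Iwashita
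\cite{I}.
We derive it by the classical device of truncating a vector potential,
instead of using the Bogovskii operator.
The gain for data of bounded support is exploited, for local norms, in
\cite[Proposition 6.1]{Hi20}, and the starting rate $0$ is noted in
\cite[Remark 2.1]{Hi18}.
The new point is the iteration in the global norm.
We also reprove the main theorem of \cite{Hi18}, so that no decay estimate in
$D$ is taken for granted.
There we follow \cite{Hi18} in combining duality with the energy method of
Nash \cite{N} and of Maremonti and Solonnikov \cite{MSol}, but a single
absorption replaces the successive enlargement of the range of exponents.

Section \ref{result} recalls the local theory and states the theorems.
Formula \eqref{formula} is derived in Section \ref{whole}.
Section \ref{decay} reproves the result of \cite{Hi18}, and may be skipped by
a reader who takes it as known, as \cite{Hi20} does.
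The theorems are proved in Section \ref{proof}.
An appendix shows that the local theory we quote does not depend on a
correction to \cite{HR14} made in \cite{Hi20}.

\section{Results}
\label{result}

We first fix the notation.
Let $B_R=\{|x|<R\}$.
We choose $R>1$ once and for all so that $\mathbb R^3\setminus D\subset B_{R-1}$,
and put $D_R=D\cap B_R$.
The norm of $L^q(G)$ is $\|\cdot\|_{q,G}$, with $G$ omitted if $G=D$, and
$\langle\cdot,\cdot\rangle$ is the pairing over $D$.
We write $q'=q/(q-1)$, and $3/2q$ means $3/(2q)$.
Let $C^\infty_{0,\sigma}(D)$ be the set of smooth solenoidal fields with
compact support in $D$.
For $1<q<\infty$ its closure $L^q_\sigma(D)$ in $L^q(D)$ consists of the
solenoidal fields with zero normal trace.
The Helmholtz projection $P:L^q(D)\to L^q_\sigma(D)$ is bounded, and
$L^q_\sigma(D)^*=L^{q'}_\sigma(D)$, see \cite{Mi}, \cite{SiS}.
We set
\[
\xi(x,t)=\eta(t)+\omega(t)\times x, \qquad
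{\cal L}(t)u=\Delta u+\xi\cdot\nabla u-\omega\times u,
\]
and define $L(t)=-P{\cal L}(t)$ on the Hilbert space
\[
Y=\{u\in L^2_\sigma(D)\cap W^{1,2}_0(D)\cap W^{2,2}(D);\;
|x|\nabla u\in L^2(D)\}.
\]

Throughout, $\theta\in(0,1)$ and $m\in(0,\infty)$ are arbitrary but fixed,
and the motion satisfies
\begin{equation}
\sup_{t\geq 0}\big(|\eta(t)|+|\omega(t)|\big)
+\sup_{t>s\geq 0}
\frac{|\eta(t)-\eta(s)|+|\omega(t)-\omega(s)|}{(t-s)^\theta}\leq m.
\label{motion}
\end{equation}
Unless otherwise indicated, constants $C$ depend only on $m,\theta,D$ and the
exponents involved.

The next proposition collects everything we quote about \eqref{IVP}.

\begin{proposition}[\cite{HR14}, \cite{Hi18}]
\label{local}
The solution operators $T(t,s)$, $t\geq s\geq 0$, are bounded on
$L^q_\sigma(D)$ for $1<q<\infty$, consistent for different $q$, and strongly
continuous in $(t,s)$. They satisfy
\begin{equation}
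T(s,s)=I,\qquad T(t,\tau)T(\tau,s)=T(t,s)\quad(t\geq\tau\geq s),
\label{semi}
\end{equation}
and the following assertions hold.
\begin{enumerate}
\item
For $\tau_*>0$ there is $C=C(\tau_*,m,q,\theta,D)$ such that
\begin{equation}
\|\nabla^jT(t,s)f\|_q\leq C(t-s)^{-j/2}\|f\|_q
\label{short}
\end{equation}
for $j=0,1$, $0<t-s\leq\tau_*$ and $f\in L^q_\sigma(D)$.

\item
If $w\in C^1([s,t];L^2_\sigma(D))\cap C([s,t];Y)$, then
\begin{equation}
w(t)=T(t,s)w(s)+\int_s^tT(t,\tau)\big(\partial_\tau+L(\tau)\big)w(\tau)\,d\tau.
\label{duhamel}
\end{equation}

\item
If $f\in C^\infty_{0,\sigma}(D)$, then $u(t)=T(t,s)f$ lies in $W^{1,2}_0(D)$
for almost all $t$, and
\begin{equation}
\|u(t)\|_2^2+2\int_\tau^t\|\nabla u(\sigma)\|_2^2\,d\sigma=\|u(\tau)\|_2^2
\qquad(t\geq\tau\geq s).
\label{energy}
\end{equation}

\item
Fix $t>0$, and let $\widetilde T$ be the evolution operator of the reversed
motion $\tau\mapsto-(\eta,\omega)(\max\{t-\tau,0\})$. Then
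\begin{equation}
T(t,s)^*=\widetilde T(t-s,0)\qquad(0\leq s\leq t).
\label{dual}
\end{equation}
\end{enumerate}
\end{proposition}

The construction is that of \cite{HR14}, see also
\cite[Proposition 2.1]{Hi18}.
It includes the relation $\partial_\tau T(t,\tau)f=T(t,\tau)L(\tau)f$ for
$f\in Y$, from which \eqref{duhamel} follows by differentiating
$T(t,\tau)w(\tau)$.
Assertions 1, 3 and 4 are found in \cite{Hi18} as Proposition 3.1, (2.15) and
Lemma 2.1, respectively.

\begin{remark}
\label{symmetry}
The reversed motion satisfies \eqref{motion} with the same $m$.
Suppose that a bound for $T(t,s)$ holds for all motions subject to
\eqref{motion} and depends on $(t,s)$ only through $t-s$.
Then, by \eqref{dual}, it holds for $T(t,s)^*$ as well.
\end{remark}

The main theorem is the following result of Hishida
\cite[Theorem 2.1]{Hi20}.

\begin{theorem}
\label{main}
Assume \eqref{motion}, and let $1<q<\infty$.
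The estimates below hold for all $f\in L^q_\sigma(D)$, with constants
depending only on $m,\theta,D$ and the exponents.
They also hold with $T(t,s)^*$ in place of $T(t,s)$.
\begin{enumerate}
\item
If $q\leq r\leq 3$ and $t>s\geq 0$, then
\begin{equation}
\|\nabla T(t,s)f\|_r\leq C(t-s)^{-(3/q-3/r)/2-1/2}\|f\|_q.
\label{grad-1}
\end{equation}
\item
If $q\leq r$, $3<r<\infty$, $s\geq 0$ and $t-s>2$, then
\begin{equation}
\|\nabla T(t,s)f\|_r\leq C(t-s)^{-3/2q}\|f\|_q.
\label{grad-2}
\end{equation}
\item
If $t>s\geq 0$, then
\begin{equation}
\|T(t,s)f\|_\infty\leq C(t-s)^{-3/2q}\|f\|_q.
\label{sup}
\end{equation}
\end{enumerate}
\end{theorem}

The method also gives the companion result \cite[Theorem 2.2]{Hi20}.
Let $\|\cdot\|_{q,\rho}$ be the norm of the Lorentz space $L^{q,\rho}(D)$.
Its subspace $L^{q,\rho}_\sigma(D)=PL^{q,\rho}(D)$ is obtained from the
spaces $L^q_\sigma(D)$ by real interpolation, and $C^\infty_{0,\sigma}(D)$ is
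dense in it when $\rho<\infty$, see \cite{BL} and \cite[Section 5]{BM}.

\begin{theorem}
\label{lorentz}
Assume \eqref{motion}, and let $1<q\leq r\leq 3$, $1\leq\rho<\infty$. Then
\begin{equation}
\|\nabla T(t,s)^*g\|_{r,\rho}\leq C(t-s)^{-(3/q-3/r)/2-1/2}\|g\|_{q,\rho}
\label{lor-1}
\end{equation}
for $t>s\geq 0$ and $g\in L^{q,\rho}_\sigma(D)$.
When $1/q-1/r=1/3$, we also have
\begin{equation}
\int_0^t\|\nabla T(t,s)^*g\|_{r,1}\,ds\leq C\|g\|_{q,1}
\label{lor-2}
\end{equation}
for $t>0$ and $g\in L^{q,1}_\sigma(D)$.
\end{theorem}

\section{Whole space problem}
\label{whole}

In $\mathbb R^3$ the equation $\partial_tu={\cal L}(t)u$ is the heat equation
written in a moving frame.
Let $\Phi(t,s)\in SO(3)$ be the solution matrix of
$\varphi'=-\omega\times\varphi$ with $\Phi(s,s)=I$.
Let $v$ be a smooth field, bounded together with all its derivatives.
The solution with $u(s)=v$ is
\[
\big(U(t,s)v\big)(x)=\Phi(t,s)\big(e^{(t-s)\Delta}v\big)
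\left(\Phi(t,s)^{-1}\Big(x+\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau\Big)\right),
\]
as one checks by differentiation, see also \cite[Section 3]{HR14}.
The estimates of the heat semigroup therefore give
\begin{equation}
\|\nabla^{i+j}U(t,s)v\|_{r,\mathbb R^3}
\leq C(t-s)^{-(3/q-3/r)/2-j/2}\|\nabla^iv\|_{q,\mathbb R^3}
\label{heat}
\end{equation}
for $i,j\in\{0,1\}$ and $1<q\leq r\leq\infty$.
Moreover,
\begin{equation}
\curl U(t,s)v=U(t,s)\curl v,\qquad \curl{\cal L}(t)v={\cal L}(t)\curl v.
\label{commute}
\end{equation}
The first identity holds because $\curl$ commutes with $e^{t\Delta}$ and with
proper rigid motions.
The second follows by taking the curl of
$\xi\cdot\nabla v-\omega\times v=\nabla(\xi\cdot v)-\xi\times\curl v$.

We express rates of decay by means of the functions
\[
k_a(\sigma)=
\begin{cases}
\sigma^{-1/2}, & 0<\sigma\leq 1,\\
\sigma^{-a}, & \sigma>1,
\end{cases}
\qquad(a\geq 0).
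\]
Note that $k_a\leq k_c$ if $a\geq c$, and that $k_a(\sigma/2)\leq Ck_a(\sigma)$.

\begin{lemma}
\label{compare}
Let $s\geq 0$ and $f\in C^\infty_{0,\sigma}(D)$.
There are smooth fields $z(t)$ and $F(t)$, $t\geq s$, supported in $B_R$,
such that $z(s),\,F(t)\in C^\infty_{0,\sigma}(D)$ and \eqref{formula} holds
in $D$.
For every $q\in(1,\infty)$ the integral in \eqref{formula} converges in
$W^{1,q}(D)$, and
\begin{align}
\|z(t)\|_q&\leq C\|f\|_q &&(t\geq s),
\label{z-est}\\
\|z(t)\|_{W^{1,q}(D)}+\|F(t)\|_q&\leq Ck_{3/2q}(t-s)\|f\|_q &&(t>s).
\label{F-est}
\end{align}
\end{lemma}

\begin{proof}
Extend $f$ by zero, and put $\psi_0=(4\pi|x|)^{-1}*\curl f$.
Then $\curl\psi_0=f$, and $\|\nabla\psi_0\|_{q,\mathbb R^3}\leq C\|f\|_q$ by
the Calder\'on-Zygmund inequality.
Let $\psi(t)=U(t,s)\psi_0$, let $\overline\psi(t)$ be its mean over $B_R$, and
set $\Psi=\psi-\overline\psi$.
By \eqref{commute} we have $\curl\Psi=U(t,s)f$.
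Averaging the equation for $\psi$ over $B_R$, we find
\[
(\partial_t-{\cal L})\Psi=-d(t),\qquad
d:=\partial_t\overline\psi+\omega\times\overline\psi
=\frac{1}{|B_R|}\int_{B_R}(\Delta\psi+\xi\cdot\nabla\psi)\,dx.
\]
We use the Poincar\'e inequality and \eqref{heat} with $i=1$ to obtain
\begin{equation}
\begin{split}
\|\Psi(t)\|_{W^{1,q}(B_R)}&\leq C\|\nabla\psi(t)\|_{q,B_R}\leq C\|f\|_q,\\
\|\Psi(t)\|_{W^{2,q}(B_R)}+|d(t)|&\leq C\|\nabla\psi(t)\|_{W^{1,q}(B_R)}
\leq Ck_{3/2q}(t-s)\|f\|_q.
\end{split}
\label{psi-est}
\end{equation}
In the last step we took $r=q$ for $t-s\leq 1$ and $r=\infty$ for $t-s>1$.

Fix $\phi\in C_0^\infty(B_R)$ with $\phi=1$ on $B_{R-1}$, and define
\[
z=\curl(\phi\Psi),\qquad F=(\partial_t-{\cal L})z.
\]
By \eqref{commute},
\[
F=-\curl\big[\phi d+2\nabla\phi\cdot\nabla\Psi
+(\Delta\phi+\xi\cdot\nabla\phi)\Psi\big].
\]
Hence \eqref{psi-est} gives \eqref{z-est} and \eqref{F-est}.
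On $B_{R-1}$ the bracket is independent of $x$, so
$F(t)\in C^\infty_{0,\sigma}(D)$.
The field $z(s)=\phi f+\nabla\phi\times\Psi(s)$ belongs to
$C^\infty_{0,\sigma}(D)$ as well.

Now let $w(t)=U(t,s)f-z(t)=\curl[(1-\phi)\Psi(t)]$.
This field is solenoidal, vanishes on $B_{R-1}$, and is of class $C^1$ in
$t\geq s$ with values in the Schwartz space.
It satisfies $(\partial_t-{\cal L})w=-F$ and $w(s)=f-z(s)$.
Thus \eqref{duhamel} applies and gives \eqref{formula}.
Finally, $F$ is continuous on $[s,t]$ with values in every $L^q_\sigma(D)$.
By \eqref{semi} and \eqref{short}, the integrand in \eqref{formula} is
continuous on $[s,t)$ in $W^{1,q}(D)$, with norm $O((t-\tau)^{-1/2})$.
\end{proof}

\section{Decay of the evolution operator}
\label{decay}

We deduce \cite[Theorem 2.1]{Hi18} from Lemma \ref{compare} and the energy
equality.

\begin{proposition}
\label{zero}
For $1<q\leq r<\infty$, $t>s\geq 0$ and $f\in L^q_\sigma(D)$,
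\begin{equation}
\|T(t,s)f\|_r\leq C(t-s)^{-(3/q-3/r)/2}\|f\|_q.
\label{LqLr}
\end{equation}
\end{proposition}

\begin{proof}
Let $1<p<6/5$, so that $\gamma:=(3/p-3/2)/2>1/2$.
Fix $t>0$ and a nonzero $g\in C^\infty_{0,\sigma}(D)$, and put
\[
v(\sigma)=T(t,t-\sigma)^*g=\widetilde T(\sigma,0)g\quad(0\leq\sigma\leq t),
\qquad M=\max_{0\leq\sigma\leq t}\|v(\sigma)\|_p<\infty.
\]
We claim that $M\leq C\|g\|_p$.

The H\"older and Sobolev inequalities give
$\|v\|_2^{2+1/\gamma}\leq C\|v\|_p^{1/\gamma}\|\nabla v\|_2^2$.
By \eqref{energy}, the function $E=\|v\|_2^2$ thus satisfies
$E'\leq-C^{-1}M^{-1/\gamma}E^{1+1/(2\gamma)}$ almost everywhere.
Integration yields
\begin{equation}
\|v(\sigma)\|_2\leq CM\sigma^{-\gamma}.
\label{nash}
\end{equation}
By \eqref{energy} and the Schwarz inequality, the integral of
$\|\nabla v\|_2$ over $[\lambda,\min\{2\lambda,t\}]$ is at most
$\lambda^{1/2}\|v(\lambda)\|_2\leq CM\lambda^{1/2-\gamma}$.
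Since $\gamma>1/2$, we may sum over $\lambda=N,2N,4N,\dots$ to get
\begin{equation}
\int_N^t\|\nabla v(\tau)\|_2\,d\tau\leq CMN^{1/2-\gamma}\qquad(0<N<t).
\label{tail}
\end{equation}

Next we pair \eqref{formula}, for $s=t-\sigma$, with $g$:
\[
\langle f,v(\sigma)\rangle
=\langle U(t,s)f-z(t),g\rangle+\langle z(s),v(\sigma)\rangle
+\int_0^\sigma\langle F(t-\tau),v(\tau)\rangle\,d\tau.
\]
Use \eqref{heat}, \eqref{z-est} and \eqref{F-est} with exponent $p'$, and take
the supremum over $f\in C^\infty_{0,\sigma}(D)$ with $\|f\|_{p'}\leq 1$.
This gives
\begin{equation}
\|v(\sigma)\|_p\leq C\|g\|_p+C\|v(\sigma)\|_{p,D_R}
+C\int_0^\sigma k_0(\sigma-\tau)\|v(\tau)\|_{p,D_R}\,d\tau.
\label{paired}
\end{equation}

Let $N\geq 1$.
For $\sigma\leq N+1$ we have $\|v(\sigma)\|_p\leq C_N\|g\|_p$ by
\eqref{short}.
For $\sigma>N+1$ we split the integral in \eqref{paired} into three parts.
On $(0,N)$ we use the bound just stated.
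On $(N,\sigma-1)$ the kernel equals $1$, and we use
$\|v\|_{p,D_R}\leq C\|v\|_6\leq C\|\nabla v\|_2$ and \eqref{tail}.
On $(\sigma-1,\sigma)$, and for the middle term of \eqref{paired}, we use
$\|v\|_{p,D_R}\leq C\|v\|_2\leq CMN^{-\gamma}$.
Altogether,
\[
M\leq C_N\|g\|_p+CN^{1/2-\gamma}M,
\]
where $C$ is independent of $N$, and neither constant depends on $t$ or $g$.
Choosing $N$ with $CN^{1/2-\gamma}\leq 1/2$ proves the claim.

By the claim and \eqref{nash}, the operator $T(t,s)^*$ satisfies
\eqref{LqLr} for $(q,r)=(p,p)$ and $(p,2)$.
By duality, $T(t,s)$ does so for $(p',p')$ and $(2,p')$.
Remark \ref{symmetry} and duality once more give the pairs $(p,p)$ and $(p,2)$
for $T(t,s)$, and then \eqref{semi} gives $(p,p')$.
The Riesz-Thorin theorem, applied to $T(t,s)P$, now covers
$p\leq q\leq r\leq p'$.
Since $p$ may be taken arbitrarily close to $1$, the proposition follows.
\end{proof}

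\section{Proof of the main theorems}
\label{proof}

We need one elementary inequality.

\begin{lemma}
\label{convo}
If $0\leq c\leq\min\{a,b\}$ and $c<a+b-1$, then
\[
(k_a*k_b)(\sigma):=\int_0^\sigma k_a(\sigma-\tau)k_b(\tau)\,d\tau
\leq Ck_c(\sigma)\qquad(\sigma>0).
\]
\end{lemma}

\begin{proof}
For $\sigma\leq 2$ the integral is at most
$2\int_0^\sigma(\sigma-\tau)^{-1/2}\tau^{-1/2}d\tau=2\pi$.
For $\sigma>2$ and $\tau\leq\sigma/2$ we have
$\sigma-\tau\geq\sigma/2\geq\max\{1,\tau\}$, whence
\[
k_a(\sigma-\tau)k_b(\tau)\leq(\sigma/2)^{-c}k_{a+b-c}(\tau).
\]
The function $k_{a+b-c}$ is integrable over $(0,\infty)$.
The range $\tau\geq\sigma/2$ is treated by exchanging $a$ and $b$.
\end{proof}

In this section $h$ always denotes a field in $C^\infty_{0,\sigma}(D)$
supported in $B_R$, such as $z(s)$ or $F(\tau)$.
Thus $\|h\|_p\leq C\|h\|_q$ for $p\leq q$.
By density, it is enough to prove each estimate for
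$f\in C^\infty_{0,\sigma}(D)$.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Remark \ref{symmetry} we consider only $T(t,s)$.

\emph{The gradient.}
Fix $q\in(1,\infty)$, and choose $p$ with $1<p<\min\{q,3/2\}$. Let
\[
\alpha=\min\Big\{\frac12,\frac{3}{2q}\Big\},\qquad
\beta=\frac{3}{2p}-\frac{3}{2q},\qquad
0<\delta<\min\Big\{\beta,\,\frac{3}{2p}-1\Big\}.
\]
We call $a\geq 0$ \emph{admissible} if
\begin{equation}
\|\nabla T(t,s)f\|_q\leq Ck_a(t-s)\|f\|_q
\qquad\big(t>s\geq 0,\; f\in L^q_\sigma(D)\big).
\label{adm}
\end{equation}
The rate $0$ is admissible.
This follows from \eqref{short} and \eqref{LqLr}, on writing
$T(t,s)=T(t,t-1)T(t-1,s)$ when $t-s>1$.

Suppose that $a$ is admissible.
For $t-s>1$, apply \eqref{LqLr} from $L^p$ to $L^q$ on the first half of
$[s,t]$, and \eqref{adm} on the second half. The result is
\begin{equation}
\|\nabla T(t,s)h\|_q\leq Ck_{a+\beta}(t-s)\|h\|_q.
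\label{gain}
\end{equation}
For $t-s\leq 1$ this is just \eqref{adm}.
We now estimate the gradient of the four terms in \eqref{formula} by
\eqref{heat}, \eqref{z-est}, \eqref{F-est} and \eqref{gain}:
\[
\|\nabla T(t,s)f\|_q\leq
C\big(k_{1/2}+k_{3/2q}+k_{a+\beta}+k_{a+\beta}*k_{3/2q}\big)(t-s)\,\|f\|_q.
\]
The number $c=\min\{\alpha,a+\delta\}$ does not exceed any of $1/2$, $3/2q$ and
$a+\beta$, and
\[
c<a+\frac{3}{2p}-1=(a+\beta)+\frac{3}{2q}-1.
\]
By Lemma \ref{convo}, $c$ is admissible.
Since $\delta$ does not depend on $a$, finitely many steps starting from $a=0$
show that $\alpha$ is admissible.

Now let $1<q\leq r<\infty$.
Apply \eqref{LqLr} on the first half of $[s,t]$, and the result just proved,
with exponent $r$, on the second half:
\[
\|\nabla T(t,s)f\|_r\leq
C\,k_{\min\{1/2,\,3/2r\}}(t-s)\cdot(t-s)^{-(3/q-3/r)/2}\|f\|_q.
\]
This contains both \eqref{grad-1} and \eqref{grad-2}.

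\emph{The maximum norm.}
Let $q>3$.
For $t-s\leq 1$, estimate \eqref{sup} follows from \eqref{short} and the
Gagliardo-Nirenberg inequality
$\|u\|_\infty\leq C\|u\|_q^{1-3/q}\|u\|_{W^{1,q}(D)}^{3/q}$.
For larger times choose $p>1$ so close to $1$ that $\beta=3/2p-3/2q>1$, which
is possible because $q>3$.
By \eqref{LqLr} and by \eqref{gain} with $a=0$,
\[
\|T(t,s)h\|_\infty\leq C\|T(t,s)h\|_{W^{1,q}(D)}\leq Ck_\beta(t-s)\|h\|_q.
\]
By \eqref{heat}, \eqref{F-est} and the same embedding, the first two terms of
\eqref{formula} are bounded in $L^\infty(D)$ by $Ck_{3/2q}(t-s)\|f\|_q$.
Hence Lemma \ref{convo} gives
\[
\|T(t,s)f\|_\infty
\leq C\big(k_{3/2q}+k_\beta+k_\beta*k_{3/2q}\big)(t-s)\,\|f\|_q
\leq Ck_{3/2q}(t-s)\|f\|_q,
\]
which is \eqref{sup} for $t-s>1$.
If $q\leq 3$, use \eqref{LqLr} from $L^q$ to $L^6$ on the first half of
$[s,t]$, and \eqref{sup} with exponent $6$ on the second half.
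\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
By Remark \ref{symmetry} we may prove \eqref{lor-1} for $T(t,s)$.
Real interpolation carries \eqref{LqLr}, and \eqref{grad-1} with $q=r<3$, over
to Lorentz spaces.
By \eqref{semi}, only the case $q=r=3$ remains.

We use $L^{3,\rho}=(L^2,L^6)_{1/2,\rho}$.
The fields $z$ and $F$ depend linearly on $f$.
Neither their definition nor the bounds \eqref{z-est}--\eqref{F-est} require
$\mbox{div $f$}=0$.
Since $(k_{3/4}k_{1/4})^{1/2}=k_{1/2}$, interpolation of these bounds and of
\eqref{heat} gives $\|z(s)\|_{3,\rho}\leq C\|f\|_{3,\rho}$ and
\[
\|\nabla U(t,s)f\|_{3,\rho}+\|\nabla z(t)\|_{3,\rho}+\|F(t)\|_{3,\rho}
\leq Ck_{1/2}(t-s)\|f\|_{3,\rho}.
\]
We also have $\|\nabla T(t,s)h\|_{3,\rho}\leq Ck_{9/8}(t-s)\|h\|_{3,\rho}$.
For $t-s\leq 2$ this follows from \eqref{short} by interpolation.
For $t-s>2$ it follows from Theorem \ref{main}, since
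\[
\|\nabla T(t,s)h\|_{3,\rho}
\leq C\|\nabla T(t,s)h\|_2+C\|\nabla T(t,s)h\|_6
\leq C(t-s)^{-9/8}\|h\|_{12/11}.
\]
Insert these bounds in \eqref{formula}.
As $k_{9/8}*k_{1/2}\leq Ck_{1/2}$, we obtain the case $q=r=3$.

Estimate \eqref{lor-2} follows by the argument of Yamazaki \cite{Y}.
Choose $1<q_0<q<q_1<r$ with $2/q=1/q_0+1/q_1$.
The rates in \eqref{lor-1} for $q_0$ and $q_1$ are then $1+\varepsilon$ and
$1-\varepsilon$ for some $\varepsilon>0$.
Let ${\cal K}$ be the $K$-functional of the couple
$(L^{q_0,1}_\sigma(D),L^{q_1,1}_\sigma(D))$.
Splitting $g=g_0+g_1$ and taking the infimum, we get
\[
\int_0^t\|\nabla T(t,s)^*g\|_{r,1}\,ds
\leq C\int_0^\infty\sigma^{-\varepsilon}{\cal K}(\sigma^{2\varepsilon},g)\,
\frac{d\sigma}{\sigma}.
\]
The last integral is a constant multiple of the norm of $g$ in
$(L^{q_0,1}_\sigma(D),L^{q_1,1}_\sigma(D))_{1/2,1}$.
This space is $L^{q,1}_\sigma(D)$ by the reiteration theorem \cite{BL}.
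\end{proof}

\appendix
\section{On the local theory}

In \cite[Section 5]{Hi20} Hishida found a gap in the proof given in
\cite{HR14} that $T(t,s)$ preserves $Y$, and closed it by weighted estimates.
The published proofs of some parts of Proposition \ref{local} use this
invariance.
We show that they can do without it, so that the results of \cite{Hi20} do not
enter our proof even indirectly.

We use only the part of \cite[Section 5]{HR14} that precedes the step in
question.
There a strongly continuous family $W(t,s)$ with $W(s,s)=I$ is obtained by
gluing the flow in $\mathbb R^3$ to the flow in a bounded domain.
For $f\in C^\infty_{0,\sigma}(D)$ both flows start from smooth data of compact
support.
Hence, on bounded time intervals, $W(t,s)f$ is bounded in $Y$ and
$\partial_tW(t,s)f$ is bounded in $L^2_\sigma(D)$.
On such intervals,
\[
(\partial_t+L(t))W(t,s)f=-K(t,s)f,\qquad
\|K(t,s)f\|_2\leq C(t-s)^{-\kappa}\|f\|_2,
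\]
where $\kappa<1$ and $K(t,s)$ is strongly continuous on $L^2_\sigma(D)$ for
$t>s$.
The evolution operator is defined by
\[
T=\sum_{j\geq 0}T_j,\qquad T_0=W,\qquad
T_{j+1}(t,s)=\int_s^tT_j(t,\tau)K(\tau,s)\,d\tau.
\]
Strong continuity, consistency and \eqref{short} are obtained in \cite{HR14}
and \cite{Hi18} directly from this series.
It remains to verify \eqref{semi} and \eqref{duhamel}--\eqref{dual}, and by
density we may work in $L^2_\sigma(D)$.

Let $J=[s,t]$ and $X=L^1(J;L^2_\sigma(D))$.
For $H\in X$ write $(K*H)(\tau)=\int_s^\tau K(\tau,\sigma)H(\sigma)\,d\sigma$,
and similarly for $W$ and $T$.
Given $f\in L^2_\sigma(D)$ and $G\in X$, solve the weakly singular Volterra
equation $H-K*H=K(\cdot,s)f+G$ in $X$ by its Neumann series.
The definition of $T$ gives
\[
u:=T(\cdot,s)f+T*G=W(\cdot,s)f+W*H.
\]
Approximate $f$ by $f_n\in C^\infty_{0,\sigma}(D)$, and $H$ by step functions
$H_n$ with values in $C^\infty_{0,\sigma}(D)$.
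Then $u_n=W(\cdot,s)f_n+W*H_n$ belongs to
${\cal W}=W^{1,\infty}(J;L^2_\sigma(D))\cap L^\infty(J;Y)$, and $u_n\to u$ in
$C(J;L^2_\sigma(D))$. Moreover,
\[
(\partial_\tau+L)u_n=H_n-K*H_n-K(\cdot,s)f_n\to G\quad\mbox{in $X$}.
\]
The drift and rotation terms are skew-symmetric on $Y$, by integration by
parts (\cite[Section 2.2]{Hi18}).
So every $w\in{\cal W}$ satisfies
\begin{equation}
\frac12\frac{d}{d\tau}\|w\|_2^2+\|\nabla w\|_2^2
=\langle(\partial_\tau+L)w,w\rangle.
\label{energy-w}
\end{equation}

Given $w\in{\cal W}$, take $f=w(s)$ and $G=(\partial_\tau+L)w$.
Applying \eqref{energy-w} to $w-u_n$ shows that $w=u$.
This proves \eqref{duhamel} for all $w\in{\cal W}$.

Next take $G=0$.
Applying \eqref{duhamel} to $u_n$ on $[\tau,t]$ and passing to the limit gives
\eqref{semi}.
By \eqref{energy-w}, the sequence $u_n$ is Cauchy in $L^2(J;W^{1,2}_0(D))$, and
\eqref{energy} follows in the limit.
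Finally, let $\widetilde u_n$ approximate $\widetilde T(\cdot,0)g$ in the same
way.
By skew-symmetry, the derivative of
$\langle u_n(\tau),\widetilde u_n(t-\tau)\rangle$ tends to $0$ in $L^1(J)$.
Hence $\langle T(t,s)f,g\rangle=\langle f,\widetilde T(t-s,0)g\rangle$, which
is \eqref{dual}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{A}
Y. Asami,
Weighted $L^q$-$L^r$ estimates of a generalized Oseen evolution operator in
exterior domains, with applications to the Navier-Stokes flow past a rigid
body, arXiv:2611.00649 (2026).

\bibitem{BL}
J. Bergh and J. L\"ofstr\"om,
{\it Interpolation Spaces}, Springer, Berlin, 1976.

\bibitem{BM}
W. Borchers and T. Miyakawa,
On stability of exterior stationary Navier-Stokes flows,
{\it Acta Math.} {\bf 174} (1995), 311--382.

\bibitem{Ga02}
G.P. Galdi,
On the motion of a rigid body in a viscous liquid: a mathematical analysis
with applications,
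{\it Handbook of Mathematical Fluid Dynamics}, Vol. I, 653--791,
North-Holland, Amsterdam, 2002.

\bibitem{HR14}
T. Hansel and A. Rhandi,
The Oseen-Navier-Stokes flow in the exterior of a rotating obstacle: the
non-autonomous case,
{\it J. Reine Angew. Math.} {\bf 694} (2014), 1--26.

\bibitem{Hi18}
T. Hishida,
Large time behavior of a generalized Oseen evolution operator, with
applications to the Navier-Stokes flow past a rotating obstacle,
{\it Math. Ann.} {\bf 372} (2018), 915--949.

\bibitem{Hi20}
T. Hishida,
Decay estimates of gradient of a generalized Oseen evolution operator arising
from time-dependent rigid motions in exterior domains,
{\it Arch. Rational Mech. Anal.} {\bf 238} (2020), 215--254;
arXiv:1908.04080.

\bibitem{Hi21}
T. Hishida,
An alternative proof of $L^q$-$L^r$ estimates of the Oseen semigroup in higher
dimensional exterior domains,
{\it Partial Differ. Equ. Appl.} {\bf 2} (2021), no. 2.

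\bibitem{HiS}
T. Hishida and Y. Shibata,
$L_p$-$L_q$ estimate of the Stokes operator and Navier-Stokes flows in the
exterior of a rotating obstacle,
{\it Arch. Rational Mech. Anal.} {\bf 193} (2009), 339--421.

\bibitem{I}
H. Iwashita,
$L_q$-$L_r$ estimates for solutions of the nonstationary Stokes equations in an
exterior domain and the Navier-Stokes initial value problems in $L_q$ spaces,
{\it Math. Ann.} {\bf 285} (1989), 265--288.

\bibitem{KS}
T. Kobayashi and Y. Shibata,
On the Oseen equation in the three dimensional exterior domains,
{\it Math. Ann.} {\bf 310} (1998), 1--45.

\bibitem{MSol}
P. Maremonti and V.A. Solonnikov,
On nonstationary Stokes problems in exterior domains,
{\it Ann. Sc. Norm. Sup. Pisa} {\bf 24} (1997), 395--449.

\bibitem{Mi}
T. Miyakawa,
On nonstationary solutions of the Navier-Stokes equations in an exterior
domain,
{\it Hiroshima Math. J.} {\bf 12} (1982), 115--140.

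\bibitem{N}
J. Nash,
Continuity of solutions of parabolic and elliptic equations,
{\it Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{Shi08}
Y. Shibata,
On the Oseen semigroup with rotating effect,
{\it Functional Analysis and Evolution Equations, The G\"unter Lumer Volume},
595--611, Birkh\"auser, Basel, 2008.

\bibitem{SiS}
C.G. Simader and H. Sohr,
A new approach to the Helmholtz decomposition and the Neumann problem in
$L^q$-spaces for bounded and exterior domains,
{\it Mathematical Problems Relating to the Navier-Stokes Equations}, 1--35,
World Sci. Publ., River Edge, NJ, 1992.

\bibitem{Y}
M. Yamazaki,
The Navier-Stokes equations in the weak-$L^n$ space with time-dependent
external force,
{\it Math. Ann.} {\bf 317} (2000), 635--675.

\end{thebibliography}
\end{document}
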